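\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
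\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vex}{Vex}
\DeclareMathOperator{\Cav}{Cav}

\title{The optimal rate of a probabilistic-numerical approximation for games with incomplete information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"un proposed a scheme for the value of a zero-sum stochastic differential game with incomplete information and proved that it converges. Under the same assumptions we show that the uniform error is $O(\sqrt\tau)$, where $\tau$ is the time step, and that this rate cannot be improved. The bound extends to incomplete information on both sides and, for a variant of the scheme, to degenerate volatility. The proof turns the numerical solution into $O(\sqrt\tau)$-optimal strategies for both players in the continuous time game.
\end{abstract}

\section{Introduction}

Aumann and Maschler \cite{AM} studied repeated zero-sum games whose payoff function is drawn according to a known probability $p$ and shown to one player only. This player gives away part of his knowledge whenever he uses it. His best course is to randomize so as to split the belief of his opponent, and for this reason the value is obtained by taking a convex hull in $p$.

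For stochastic differential games the existence of a value is due to Cardaliaguet and Rainer \cite{CR,CR2}. Cardaliaguet \cite{Ca} identified it as the solution of an Isaacs equation with a convexity constraint. For deterministic dynamics, schemes which alternate a time step with a convex hull go back to Cardaliaguet \cite{Ca2} and, when both players have private information, to Souqui\`ere \cite{So}. Gr\"un \cite{G} constructed such a scheme for non-degenerate diffusions and one informed player, and proved by compactness that it converges locally uniformly. She left open whether it yields nearly optimal strategies. Later Ba\v nas, Ferrari and Randrianasolo proved convergence for a version which also discretizes the belief \cite{BFR}, and treated Dynkin games \cite{BFR2}. Ghimire, Zhang, Xu and Ren \cite{GZXR} derive $\eps$-optimal strategies from primal and dual recursions in the deterministic case. To our knowledge no rate of convergence to the value has been proved for these schemes.

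We determine the rate. Let $V$ be the value and $V^\tau$ the scheme of \cite{G}. With no further assumption we prove
\[
\sup|V^\tau-V|\le C\sqrt\tau
\]
on the whole space, and we construct from $V^\tau$ strategies for both players which are optimal up to $C\sqrt\tau$ (Theorem \ref{thm:main}). In the setting of \cite{G} the strategy of the informed player is a feedback of the state and of the belief at the grid times. The theorem also covers private information on both sides, and a semi-Lagrangian variant of the scheme needs no non-degeneracy. A fully discrete version reaches the same order (Corollary \ref{cor:full}). Conversely, we give a game with error at least $\sqrt\tau/512$ for every $\tau$, and we show that no better rate holds for all games even on compact sets (Theorem \ref{thm:sharp}).

The upper bound does not use viscosity solutions. It rests on the extremal shift of Krasovskii and Subbotin \cite{KS}, in the proximal form of \cite{CLS}: a player runs a fictitious discrete game next to the real one and keeps the two close. With complete information this is a classical source of error bounds. For stochastic games see Averboukh \cite{Av}, and see \cite{FH,Si,Kr} for other constructions of nearly optimal strategies. We deal with the unknown type of the opponent by vector payoffs, as in Blackwell \cite{Bl} and in the dual game of De Meyer \cite{DM}, using a smooth potential in the manner of \cite{HM}. Our contribution is to combine these tools in a single function, (\ref{eq:U}) below, whose mean increases by at most $C\tau^{3/2}$ per step, and to show that the resulting bound is sharp.

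Section 2 describes the game. Section 3 introduces the schemes and their regularity. The error bound is proved in Section 4 and its optimality in Section 5.

\section{Setup}

\subsection{Description of the game}

Fix $T>0$ and integers $d,I,J\ge1$. For an initial time $t<T$ let $B$ be the coordinate process on $\mathcal C([t,T];\R^d)$ under the Wiener measure. The state follows
\begin{equation}\label{eq:X}
dX_s=b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s)\,dB_s,\qquad X_t=x,
\end{equation}
where the controls $u$ of Player 1 and $v$ of Player 2 take values in compact metric spaces $\UU$ and $\VV$. A pair of types $(i,j)$ is drawn according to $p\otimes q$, with $p$ and $q$ in the simplices $\Delta(I)$ and $\Delta(J)$. Player 1 learns $i$ and Player 2 learns $j$. Player 1 pays to Player 2 a running cost $l_{ij}$ and a terminal cost $g_{ij}$. The game of \cite{G} is the case $J=1$. We write
\[
l^{p,q}=\sum_{i,j}p_iq_j\,l_{ij},\qquad l^{p,j}=\sum_ip_i\,l_{ij},
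\]
and likewise for $g$.

\medskip\noindent{\bf Assumption (A)}
\begin{itemize}
\item[(i)] The functions $b$ and $l_{ij}$ on $[0,T]\times\R^d\times\UU\times\VV$ are bounded, continuous, and Lipschitz in $(t,x)$ uniformly in $(u,v)$. The $g_{ij}:\R^d\to\R$ are bounded and Lipschitz.
\item[(ii)] $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ is bounded and Lipschitz.
\item[(iii)] Isaacs condition: for all $(t,x,\xi,p,q)$, the function $f(u,v)=\langle b(t,x,u,v),\xi\rangle+l^{p,q}(t,x,u,v)$ satisfies
\[
\inf_u\sup_vf(u,v)=\sup_v\inf_uf(u,v)=:H(t,x,\xi,p,q).
\]
\item[(iv)] $\sigma$ is invertible, and $\sigma^{-1}$ is bounded and Lipschitz.
\end{itemize}
For $J=1$ these are the hypotheses of \cite{G}. We denote (i)--(iii) by (A$_0$). The letter $C$ stands for constants which depend only on $T,d,I,J$ and on the bounds and Lipschitz constants above.

We shall use the following case of the Kuratowski--Ryll-Nardzewski theorem: a set-valued map between metric spaces which has nonempty values and a closed graph, and which locally takes its values in a compact set, has a Borel selection. By (iii) there are therefore Borel functions $u^*,v^*$ of $(t,x,\xi,p,q)$ such that
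\begin{equation}\label{eq:saddle}
f(u^*,v)\le H(t,x,\xi,p,q)\le f(u,v^*)\qquad\text{for all }u\in\UU,\ v\in\VV.
\end{equation}

\subsection{Strategies and value function}

We use the strategies of \cite[Section 2.2]{G}.

\begin{defi}
A random strategy of Player 1 at time $t$ consists of a probability space $\Omega_\alpha=[0,1]^n$ with Lebesgue measure and a Borel map
\[
\alpha:[t,T]\times\Omega_\alpha\times\mathcal C([t,T];\R^d)\times L^0([t,T];\VV)\to\UU
\]
which has a delay $\delta>0$. This means that, for each $\omega_\alpha\in\Omega_\alpha$, two pairs (Brownian path, control of the opponent) which agree a.e.\ on $[t,s]$ receive answers which agree a.e.\ on $[t,s+\delta]$. Random strategies $\beta$ of Player 2 are defined symmetrically.
\end{defi}

Because of the delay, a pair $(\alpha,\beta)$ determines a unique pair of nonanticipative controls $(u,v)$, see \cite[Lemma 2.3, Remark 2.5]{G}. Each player chooses one random strategy per type. For $\bar\alpha=(\alpha_i)_{i\le I}$ and $\bar\beta=(\beta_j)_{j\le J}$ the payoff is
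\[
\cJ(t,x,p,q,\bar\alpha,\bar\beta)=\sum_{i,j}p_iq_j\,\E_{\alpha_i,\beta_j}\Big[\int_t^Tl_{ij}(s,X_s,u_s,v_s)\,ds+g_{ij}(X_T)\Big].
\]
Put $V^+=\inf_{\bar\alpha}\sup_{\bar\beta}\cJ$ and $V^-=\sup_{\bar\beta}\inf_{\bar\alpha}\cJ$, so that $V^-\le V^+$. The two coincide \cite{CR,CR2}, and the common value is denoted by $V$. For $J=1$ it is the unique viscosity solution of
\[
\min\Big\{\partial_tV+\tfrac12\mathrm{tr}(\sigma\sigma^*D_x^2V)+H(t,x,D_xV,p),\ \lambda_{\min}(p,D^2_pV)\Big\}=0,\qquad V(T,x,p)=\sum_ip_ig_i(x),
\]
where $\lambda_{\min}$ is the least eigenvalue along the tangent cone of $\Delta(I)$, see \cite{Ca} and \cite[Theorem 2.6]{G}. Our proofs use neither fact, and they give $V^+=V^-$ again.

\section{Approximation of the value function}

\subsection{Numerical schemes}

For an integer $L\ge1$ let $\tau=T/L$, $t_k=k\tau$ and $\Delta B^k=B_{t_{k+1}}-B_{t_k}$. For a bounded Borel function $\psi(x,p,q)$ set $\bar X=x+\sigma(t_k,x)\Delta B^k$ and
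\begin{align*}
\bar z_k&=\tfrac1\tau\,\E\big[\psi(\bar X,p,q)\,(\sigma^*)^{-1}(t_k,x)\Delta B^k\big],\\
\cT_k\psi(x,p,q)&=\E[\psi(\bar X,p,q)]+\tau H(t_k,x,\bar z_k,p,q).
\end{align*}
Let $\Vex_p$ be the convex envelope in $p$ and $\Cav_q$ the concave envelope in $q$. The scheme is
\begin{equation}\label{eq:scheme}
V^\tau_L(x,p,q)=g^{p,q}(x),\qquad V^\tau_k=\Vex_p\Cav_q\,\cT_kV^\tau_{k+1}.
\end{equation}
For $J=1$ it is exactly the scheme of \cite[Section 3.1]{G}.

We compare it with a semi-Lagrangian scheme. With $b$ and $l$ evaluated at $(t_k,x,u,v)$, and $\theta=\sigma^{-1}(t_k,x)\,b$, put
\begin{align*}
F_k^{u,v}\psi(x,p,q)&=\E\big[\psi(\bar X,p,q)(1+\langle\theta,\Delta B^k\rangle)\big]+\tau l^{p,q},\\
G_k^{u,v}\psi(x,p,q)&=\E\big[\psi(\bar X+\tau b,p,q)\big]+\tau l^{p,q}.
\end{align*}
The Isaacs condition at $\xi=\bar z_k$ gives
\begin{equation}\label{eq:TF}
\cT_k\psi=\inf_u\sup_vF_k^{u,v}\psi=\sup_v\inf_uF_k^{u,v}\psi.
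\end{equation}
We define $\cS_k^+\psi=\inf_u\sup_vG_k^{u,v}\psi$ and $\cS_k^-\psi=\sup_v\inf_uG_k^{u,v}\psi$, and
\begin{equation}\label{eq:SL}
\widetilde V^\tau_L(x,p,q)=g^{p,q}(x),\qquad\widetilde V^\tau_k=\Vex_p\Cav_q\,\cS^+_k\widetilde V^\tau_{k+1}.
\end{equation}
This second scheme makes sense under (A$_0$).

\subsection{Regularity of the schemes}

Let $\cL_M$ be the set of functions $\psi$ with $|\psi|\le M$ and
\[
|\psi(x,p,q)-\psi(x',p',q')|\le M\big(|x-x'|+|p-p'|_1+|q-q'|_1\big).
\]

\subsubsection{The envelopes}

A \emph{lottery} is a stochastic matrix $\rho=(\rho_i^m)_{i\le I,\,m\le n}$, with $n$ arbitrary: type $i$ draws the signal $m$ with probability $\rho_i^m$. Under the prior $p$, the probability of $m$ and the posterior given $m$ are
\begin{equation}\label{eq:bayes}
\lambda^m=\sum_ip_i\rho_i^m,\qquad\pi_i^m=p_i\rho_i^m/\lambda^m,
\end{equation}
with $\pi^m=p$ if $\lambda^m=0$. Then $p=\sum_m\lambda^m\pi^m$. Every finite convex decomposition of $p$ arises in this way: take $\rho_i^m=\lambda^m\pi_i^m/p_i$ whenever $p_i>0$. Hence
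\begin{equation}\label{eq:vex}
\Vex_p\psi(x,p,q)=\inf_\rho\sum_m\lambda^m\psi(x,\pi^m,q).
\end{equation}

\begin{lem}\label{lem:env}
The operators $\Vex_p$ and $\Cav_q$ are nonexpansive for the supremum norm and map $\cL_M$ into itself. The function $\Vex_p\Cav_q\psi$ is convex in $p$, concave in $q$, and lies between $\Vex_p\psi$ and $\Cav_q\psi$.
\end{lem}

\begin{proof}
By (\ref{eq:vex}), $\Vex_p$ is monotone and nonexpansive, and it preserves bounds, Lipschitz constants in $(x,q)$, and concavity in $q$. The same holds symmetrically for $\Cav_q$. Only the Lipschitz constant in $p$ remains. It is known to be preserved \cite{La}, and we include the short argument.

Let $p\ne p'$ and $p=\sum_m\lambda^m\pi^m$. Put $r_i=\min(p_i,p_i')$, $a=1-\sum_ir_i=\frac12|p-p'|_1$ and $\nu=(p'-r)/a\in\Delta(I)$. Let $\tilde\pi^m_i=\pi^m_ir_i/p_i$, or $0$ if $p_i=0$. Let $a^m=1-\sum_i\tilde\pi_i^m$ and $\hat\pi^m=\tilde\pi^m+a^m\nu\in\Delta(I)$. Then $\sum_m\lambda^m\tilde\pi^m=r$ and $\sum_m\lambda^ma^m=a$. Therefore
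\[
\sum_m\lambda^m\hat\pi^m=p',\qquad\sum_m\lambda^m|\hat\pi^m-\pi^m|_1\le2\sum_m\lambda^ma^m=|p-p'|_1,
\]
and the claim follows from (\ref{eq:vex}).
\end{proof}

\subsubsection{Stability and Lipschitz continuity}

The next lemma is close to \cite[Lemmas 3.3 and 3.6]{G}.

\begin{lem}\label{lem:lip}
Under (A) we have, for each $(p,q)$,
\begin{equation}\label{eq:stab}
\sup_x|\cT_k\psi-\cT_k\psi'|\le(1+C\tau)\sup_x|\psi-\psi'|,
\end{equation}
and $\cT_k$ maps $\cL_M$ into $\cL_{M+C\tau(1+M)}$. Under (A$_0$) the operators $\cS_k^\pm$ have the latter property.
\end{lem}

\begin{proof}
It suffices to treat $F_k^{u,v}$ and $G_k^{u,v}$ uniformly in $(u,v)$. We have
\[
\|1+\langle\theta,\Delta B^k\rangle\|_{L^2}=(1+\tau|\theta|^2)^{1/2}\le1+C\tau.
\]
This gives (\ref{eq:stab}), the bound on $F_k^{u,v}\psi$ and its Lipschitz constant in $(p,q)$. Now omit $(p,q)$, and mark with a prime the quantities attached to a second point $x'$. Since $\Delta B^k$ is centered, $\|\bar X-\bar X'\|_{L^2}\le(1+C\tau)|x-x'|$, and
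\begin{align*}
F_k^{u,v}\psi(x)-F_k^{u,v}\psi(x')={}&\E\big[(\psi(\bar X)-\psi(\bar X'))(1+\langle\theta,\Delta B^k\rangle)\big]\\
&+\E\big[(\psi(\bar X')-\psi(x'))\langle\theta-\theta',\Delta B^k\rangle\big]+\tau(l-l').
\end{align*}
By Cauchy--Schwarz the three terms are bounded by $|x-x'|$ times $M(1+C\tau)$, $CM\tau$ and $C\tau$ respectively. For $G_k^{u,v}$ it is enough to note that $\|\bar X+\tau b-\bar X'-\tau b'\|_{L^2}\le(1+C\tau)|x-x'|$.
\end{proof}

\subsubsection{Comparison of the two schemes}

\begin{lem}\label{lem:gir}
Under (A), if $\psi\in\cL_M$, then $|F_k^{u,v}\psi-G_k^{u,v}\psi|\le CM\tau^{3/2}$. Consequently $|\cT_k\psi-\cS_k^\pm\psi|\le CM\tau^{3/2}$.
\end{lem}

\begin{proof}
Let $R=\exp(\langle\theta,\Delta B^k\rangle-\tau|\theta|^2/2)-1-\langle\theta,\Delta B^k\rangle$. Then $\E R=0$ and
\[
\E R^2=e^{\tau|\theta|^2}-1-\tau|\theta|^2\le C\tau^2.
\]
Shifting the Gaussian variable $\Delta B^k$ by $\tau\theta$ gives
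\[
G_k^{u,v}\psi-F_k^{u,v}\psi=\E[\psi(\bar X)R]=\E[(\psi(\bar X)-\psi(x))R].
\]
Now apply Cauchy--Schwarz. The second claim follows from (\ref{eq:TF}).
\end{proof}

\begin{defi}
A family $(W_k)_{0\le k\le L}$ in $\cL_M$ is \emph{$M$-admissible} if each $W_k$ is convex in $p$ and concave in $q$, if $W_L(x,p,q)=g^{p,q}(x)$, and if for $k<L$
\begin{equation}\label{eq:adm}
\Vex_p\cS_k^-W_{k+1}-M\tau^{3/2}\le W_k\le\Cav_q\cS_k^+W_{k+1}+M\tau^{3/2}.
\end{equation}
\end{defi}

\begin{prop}\label{prop:adm}
There is $M\le C$ such that, for every $L$, the family $V^\tau$ is $M$-admissible under (A), and $\widetilde V^\tau$ is $M$-admissible under (A$_0$).
\end{prop}

\begin{proof}
By Lemmas \ref{lem:env} and \ref{lem:lip}, the $k$-th function of either family lies in $\cL_{M_k}$, with $M_L\le C$ and $1+M_k\le(1+C\tau)(1+M_{k+1})$. So $M_k\le C$. Convexity, concavity and (\ref{eq:adm}) follow from Lemma \ref{lem:env}, together with Lemma \ref{lem:gir} for $V^\tau$ and with $\cS_k^-\le\cS_k^+$ for $\widetilde V^\tau$.
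\end{proof}

\section{Rate of convergence}

\begin{thm}\label{thm:main}
Assume (A). For all $L\ge1$, $0\le k\le L$ and $(x,p,q)\in\R^d\times\Delta(I)\times\Delta(J)$,
\begin{equation}\label{eq:rate}
|V^\tau_k(x,p,q)-V(t_k,x,p,q)|\le C\sqrt\tau.
\end{equation}
Moreover, the strategy $\bar\alpha^\tau$ built from $V^\tau$ in Section \ref{sec:strat} and its counterpart $\bar\beta^\tau$ for Player 2 satisfy, in the game starting at $(t_k,x,p,q)$,
\[
\sup_{\bar\beta}\cJ(\bar\alpha^\tau,\bar\beta)\le V+C\sqrt\tau,\qquad\inf_{\bar\alpha}\cJ(\bar\alpha,\bar\beta^\tau)\ge V-C\sqrt\tau.
\]
Under (A$_0$) alone the same statements hold with $\widetilde V^\tau$ in place of $V^\tau$.
\end{thm}

The theorem reduces to an estimate for one player. From now on $C$ may also depend on $M$.

\begin{prop}\label{prop:main}
Assume (A$_0$) and let $(W_k)$ be $M$-admissible. For every $k<L$ and every $(x,p,q)$, Player 1 has a strategy $\bar\alpha^\tau$ with
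\[
\sup_{\bar\beta}\cJ(t_k,x,p,q,\bar\alpha^\tau,\bar\beta)\le W_k(x,p,q)+C\sqrt\tau.
\]
\end{prop}

Indeed, exchanging the players and changing the signs of $l$, $g$ and $W$ preserves (A$_0$) and exchanges the two inequalities in (\ref{eq:adm}). So Player 2 can guarantee $W_k-C\sqrt\tau$, and at time $t_k$
\[
W_k-C\sqrt\tau\le V^-\le V^+\le W_k+C\sqrt\tau.
\]
Applied to (\ref{eq:SL}) on finer and finer grids of $[t,T]$, this shows that $V^+=V^-$ at every time $t$. Theorem \ref{thm:main} then follows from Proposition \ref{prop:adm}.

We prove Proposition \ref{prop:main} in the next three subsections. To simplify the notation we start the game at $t_0=0$.

\subsection{One step plans}

Player 1 does not know $j$, so he keeps track of one payoff for each $j$. Let $e=(1,\dots,1)\in\R^J$ and
\[
\cW_k(y,p)=\big\{w\in\R^J:\ \langle w,q\rangle\ge W_k(y,p,q)\text{ for all }q\in\Delta(J)\big\}.
\]
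There is a Borel function $\gamma_k$ such that
\begin{equation}\label{eq:gamma}
\gamma_k(y,p,q)\in\cW_k(y,p),\qquad\langle\gamma_k(y,p,q),q\rangle=W_k(y,p,q),\qquad|\gamma_k|_\infty\le3M.
\end{equation}
To see this, extend $W_k(y,p,\cdot)$ to the concave $M$-Lipschitz function $z\mapsto\sup_{q'}\{W_k(y,p,q')-M|z-q'|_1\}$ on $\R^J$. A supergradient $c$ at $q$ has $|c|_\infty\le M$, so $c+(W_k(y,p,q)-\langle c,q\rangle)e$ satisfies (\ref{eq:gamma}). The conditions in (\ref{eq:gamma}) are closed, hence a Borel selection exists.

\begin{defi}
A \emph{plan} $a$ consists of a lottery $\rho$ with rational entries and, for each signal $m$, a point $u^m$ in a fixed countable dense subset of $\UU$ and a rational point $q^m\in\Delta(J)$. We fix an enumeration of the plans.
\end{defi}

Let $k<L$, $y\in\R^d$, $p\in\Delta(I)$ and a map $\mathsf v:\Delta(I)\to\VV$ be given. For a plan $a$ define $\lambda^m,\pi^m$ by (\ref{eq:bayes}), and put
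\[
v^m=\mathsf v(\pi^m),\qquad Y^m=y+\tau b(t_k,y,u^m,v^m)+\sigma(t_k,y)\Delta B^k.
\]
The vector payoff $\kappa(a)\in\R^J$ of the plan is
\[
\kappa(a)_j=\sum_m\lambda^m\Big(\E\big[\gamma_{k+1}(Y^m,\pi^m,q^m)_j\big]+\tau l^{\pi^m,j}(t_k,y,u^m,v^m)\Big).
\]

\begin{lem}\label{lem:plan}
For every $w\in\cW_k(y,p)$ there is a plan $a$ with
\begin{equation}\label{eq:plan}
\kappa(a)_j\le w_j+(M+1)\tau^{3/2}\qquad\text{for all }j.
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be the closure of the set of all $\kappa(a)$. It is compact by (\ref{eq:gamma}). It is also convex. Indeed, given plans $a,a'$ and a rational $s\in(0,1)$, place the matrices $s\rho$ and $(1-s)\rho'$ side by side and keep the points $(u^m,q^m)$. The posteriors are unchanged, so the new plan has payoff $s\kappa(a)+(1-s)\kappa(a')$.

Fix a rational $q\in\Delta(J)$ and $\eta>0$. The function $\varphi=\cS_k^-W_{k+1}(y,\cdot,q)$ is bounded and continuous, so $\sum_m\lambda^m\varphi(\pi^m)$ depends continuously on $\rho$. By (\ref{eq:vex}) and (\ref{eq:adm}) there is a rational lottery with
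\[
\sum_m\lambda^m\varphi(\pi^m)\le W_k(y,p,q)+M\tau^{3/2}+\eta\le\langle w,q\rangle+M\tau^{3/2}+\eta.
\]
By the definition of $\cS_k^-$ and continuity in $u$, we can choose $u^m$ in the dense subset such that $G_k^{u^m,v^m}W_{k+1}(y,\pi^m,q)\le\varphi(\pi^m)+\eta$. Take $q^m=q$ for all $m$. By (\ref{eq:gamma}) this plan satisfies
\[
\langle\kappa(a),q\rangle=\sum_m\lambda^mG_k^{u^m,v^m}W_{k+1}(y,\pi^m,q)\le\langle w,q\rangle+M\tau^{3/2}+2\eta.
\]
Hence $\min_{\kappa\in K}\langle\kappa-w,q\rangle\le M\tau^{3/2}$ for rational $q$, and by continuity for all $q\in\Delta(J)$. The minimax theorem gives $\kappa\in K$ with $\max_j(\kappa_j-w_j)\le M\tau^{3/2}$. Any plan whose payoff is within $\tau^{3/2}$ of $\kappa$ satisfies (\ref{eq:plan}).
\end{proof}

\subsection{Construction of the strategy}\label{sec:strat}

Put $\eps=\sqrt\tau$ and $\Psi(z)=\eps\log\sum_je^{z_j/\eps}$ for $z\in\R^J$. Then $\Psi(z)\ge\max_jz_j$, $\Psi(z+ce)=\Psi(z)+c$ for $c\in\R$, and $D\Psi(z)\in\Delta(J)$. Moreover $\eps\langle D^2\Psi(z)z',z'\rangle$ is the variance of the coordinates of $z'$ under $D\Psi(z)$, so
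\begin{equation}\label{eq:Psi}
\Psi(z+z')\le\Psi(z)+\langle D\Psi(z),z'\rangle+|z'|_\infty^2/\eps.
\end{equation}
The strategy is guided by the function
\begin{equation}\label{eq:U}
U_k(x,p,z)=\min\Big\{\Psi(z+w)+\frac{|x-y|^2}{2\eps}:\ y\in\R^d,\ w\in\cW_k(y,p)\Big\}.
\end{equation}
The minimum is attained, because the constraint is closed and forces $w_j\ge-M$. If $w\in\cW_k(y,p)$, then
\[
w+M(|y-y'|+|p-p'|_1)\,e\in\cW_k(y',p').
\]
Taking $y'=y+x'-x$ shows that $U_k$ is Lipschitz. Taking $(y',p')=(x,p)$, and using also $Me\in\cW_k(x,p)$, shows that every minimizer satisfies
\begin{equation}\label{eq:near}
|x-y|\le2M\eps,\qquad-M\le w_j\le\Psi(z)+M-z_j.
\end{equation}
So we can fix a minimizer which is a Borel function of $(x,p,z)$.

Player 1 keeps in memory a belief $\bp_k\in\Delta(I)$ and a vector $\bz_k\in\R^J$. He starts from $\bp_0=p$ and $\bz_0=-\gamma_0(x,p,q)$. Let $\delta=\min(\tau/2,\tau^{3/2})$. On $[0,\delta]$ he plays a fixed action. At stage $k<L$ he proceeds as follows.

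\begin{enumerate}
\item He computes the minimizer $(\by_k,\bw_k)$ for $U_k(X_{t_k},\bp_k,\bz_k)$ and sets
\[
\xi_k=(X_{t_k}-\by_k)/\eps,\qquad\bq_k=D\Psi(\bz_k+\bw_k).
\]
\item He takes the first plan $a_k$ which satisfies (\ref{eq:plan}) for $(y,p,w)=(\by_k,\bp_k,\bw_k)$ and $\mathsf v=v^*(t_k,X_{t_k},\xi_k,\cdot,\bq_k)$. If his type is $i$, he draws a signal $m_k$ with law $(\rho_i^m)_m$, using a new uniform variable $\vartheta_k$. With $m=m_k$ he sets
\[
\bp_{k+1}=\pi^m,\quad\tilde u_k=u^m,\quad\tilde v_k=v^m,\quad Y_{k+1}=Y^m,\quad\tilde\bw_{k+1}=\gamma_{k+1}(Y^m,\pi^m,q^m).
\]
The last two quantities become known at time $t_{k+1}$.
\item On $(t_k+\delta,t_{k+1}+\delta]\cap[0,T]$ he plays $\hat u_k=u^*(t_k,X_{t_k},\xi_k,\bp_{k+1},\bq_k)$.
\item At time $t_{k+1}$ he sets $\bz_{k+1}=\bz_k+\bw_k-\tilde\bw_{k+1}+\bh_k$, where
\[
\bh_{k,j}=\int_{t_k}^{t_{k+1}}\Big(l^{\bp_{k+1},j}(t_k,X_{t_k},u_s,v_s)-l^{\bp_{k+1},j}(t_k,\by_k,\tilde u_k,\tilde v_k)\Big)ds
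\]
and $u,v$ are the controls actually played.
\end{enumerate}

Here $X_{t_k}$ is understood as a Borel function of $(B,u,v)$ on $[0,t_k]$. We take the limit of the Euler approximations of (\ref{eq:X}) with steps $2^{-n}\tau$, in which only the arguments $(s,X_s)$ are frozen, and $0$ where the limit does not exist. For any nonanticipative controls the $L^2$ error is $O(2^{-n/2})$, so this limit is almost surely the state. All the choices above are Borel, and $\hat u_k$ depends on $(B,v)$ only through their restrictions to $[0,t_k]$. For each type $i$ we have thus defined a random strategy $\alpha_i$ on $[0,1]^L$ with delay $\delta$. We put $\bar\alpha^\tau=(\alpha_i)_i$.

\subsection{Estimate of the payoff}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $j$ and a random strategy $\beta$ of Player 2, with private randomness $\omega_\beta$. Let $\mathbf i$ have law $p$ and be independent of $B$, $\omega_\beta$ and $(\vartheta_k)$, and let $\alpha_{\mathbf i}$ play against $\beta$. We show that
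\begin{equation}\label{eq:goal}
\Gamma_j:=\E\Big[\int_0^Tl_{\mathbf ij}(s,X_s,u_s,v_s)\,ds+g_{\mathbf ij}(X_T)\Big]\le\gamma_0(x,p,q)_j+C\sqrt\tau.
\end{equation}
Taking $\beta=\beta_j$, multiplying by $q_j$ and summing then proves the proposition, by (\ref{eq:gamma}). By (\ref{eq:gamma}), (\ref{eq:near}) and induction, each $\bz_k$ and $\bw_k$ is a bounded random variable, so all expectations below are finite.

\medskip\noindent{\bf Step 1: The belief.}
Let $\cG_k$ be generated by $\omega_\beta$, $(B_s)_{s\le t_k}$ and $m_0,\dots,m_{k-1}$. The type affects the play only through the signals. Hence $X,u,v$ on $[0,t_k]$, as well as $\bp_k,\bz_k$ and $a_k$, are $\cG_k$-measurable.

We claim that $\bp_k$ is the law of $\mathbf i$ given $\cG_k$. This is clear for $k=0$. Suppose it holds for $k$. Since $\vartheta_k$ is independent of $\cG_k\vee\sigma(\mathbf i)$,
\[
\Prob[\mathbf i=i,\ m_k=m\mid\cG_k]=\bp_{k,i}\,\rho_i^m=\lambda^m\pi_i^m.
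\]
So $m_k$ has conditional law $(\lambda^m)_m$, and $\bp_{k+1}$ is the law of $\mathbf i$ given $\cG_k$ and $m_k$. The increments of $B$ after $t_k$ are independent of $\cG_k\vee\sigma(m_k,\mathbf i)$, and the claim follows for $k+1$. In particular
\begin{equation}\label{eq:Gamma}
\Gamma_j=\E\Big[\sum_{k<L}\int_{t_k}^{t_{k+1}}l^{\bp_{k+1},j}(s,X_s,u_s,v_s)\,ds+g^{\bp_L,j}(X_T)\Big].
\end{equation}

\medskip\noindent{\bf Step 2: The memory dominates the running cost.}
By Step 1 and the choice of $a_k$,
\[
\E\big[\tilde\bw_{k+1,j}+\tau l^{\bp_{k+1},j}(t_k,\by_k,\tilde u_k,\tilde v_k)\mid\cG_k\big]=\kappa(a_k)_j\le\bw_{k,j}+(M+1)\tau^{3/2}.
\]
We insert this in the definition of $\bz_{k+1}$. Since $\E|X_s-X_{t_k}|^2\le C\tau$ on $[t_k,t_{k+1}]$, we get
\[
\E[\bz_{k+1,j}-\bz_{k,j}]\ge\E\int_{t_k}^{t_{k+1}}l^{\bp_{k+1},j}(s,X_s,u_s,v_s)\,ds-C\tau^{3/2}.
\]
Summing over $k$ and using (\ref{eq:Gamma}) gives
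\begin{equation}\label{eq:step2}
\Gamma_j\le\gamma_0(x,p,q)_j+\E\big[\bz_{L,j}+g^{\bp_L,j}(X_T)\big]+C\sqrt\tau.
\end{equation}

\medskip\noindent{\bf Step 3: One step for $U$.}
Write $\mathbf U_k=U_k(X_{t_k},\bp_k,\bz_k)$, so that $\mathbf U_k=\Psi(\bz_k+\bw_k)+\eps|\xi_k|^2/2$. We claim that
\begin{equation}\label{eq:step3}
\E\,\mathbf U_{k+1}\le\E\,\mathbf U_k+C\tau^{3/2}.
\end{equation}
Since $\tilde\bw_{k+1}\in\cW_{k+1}(Y_{k+1},\bp_{k+1})$, the pair $(Y_{k+1},\tilde\bw_{k+1})$ competes in (\ref{eq:U}). Hence
\[
\mathbf U_{k+1}\le\Psi(\bz_k+\bw_k+\bh_k)+\frac{|X_{t_{k+1}}-Y_{k+1}|^2}{2\eps}.
\]
We have $X_{t_{k+1}}-Y_{k+1}=\eps\xi_k+D_k+N_k$, where
\begin{align*}
D_k&=\int_{t_k}^{t_{k+1}}\big(b(s,X_s,u_s,v_s)-b(t_k,\by_k,\tilde u_k,\tilde v_k)\big)ds,\\
N_k&=\int_{t_k}^{t_{k+1}}\big(\sigma(s,X_s)-\sigma(t_k,\by_k)\big)dB_s.
\end{align*}
Clearly $|D_k|+|\bh_k|_\infty\le C\tau$. By (\ref{eq:near}) we have $|\xi_k|\le2M$ and $\E|X_s-\by_k|^2\le C\tau$ on $[t_k,t_{k+1}]$. Therefore $\E\langle\xi_k,N_k\rangle=0$ and $\E|N_k|^2\le C\tau^2$. Expanding the square and using (\ref{eq:Psi}), we obtain
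\begin{equation}\label{eq:expand}
\E\,\mathbf U_{k+1}\le\E\,\mathbf U_k+\E\big[\langle\xi_k,D_k\rangle+\langle\bq_k,\bh_k\rangle\big]+C\tau^2/\eps.
\end{equation}
In the middle term we replace $(s,X_s)$ and $(t_k,\by_k)$ by $(t_k,X_{t_k})$. We also replace $u_s$ by $\hat u_k$, which changes it only on $[t_k,t_k+\delta]$. The total error is at most $C\tau^{3/2}$. With
\[
f_k(u,v)=\langle b(t_k,X_{t_k},u,v),\xi_k\rangle+l^{\bp_{k+1},\bq_k}(t_k,X_{t_k},u,v),
\]
the middle term becomes
\[
\E\int_{t_k}^{t_{k+1}}\big(f_k(\hat u_k,v_s)-f_k(\tilde u_k,\tilde v_k)\big)ds.
\]
By construction $\hat u_k$ and $\tilde v_k$ are the values of $u^*$ and $v^*$ at the same point $(t_k,X_{t_k},\xi_k,\bp_{k+1},\bq_k)$. So the integrand is nonpositive by (\ref{eq:saddle}). As $\tau^2/\eps=\tau^{3/2}$, (\ref{eq:expand}) gives (\ref{eq:step3}).

\medskip\noindent{\bf Step 4: Conclusion.}
The choice $y=x$, $w=\gamma_0(x,p,q)$ in (\ref{eq:U}) shows that $\mathbf U_0\le\Psi(0)=\eps\log J$. By (\ref{eq:step3}) it follows that $\E\,\mathbf U_L\le C\sqrt\tau$. On the other hand every $w\in\cW_L(y,\bp_L)$ satisfies
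\[
w_j\ge g^{\bp_L,j}(y)\ge g^{\bp_L,j}(X_T)-M|X_T-y|.
\]
Hence $\mathbf U_L\ge\bz_{L,j}+g^{\bp_L,j}(X_T)-M^2\eps/2$. Inserting both bounds in (\ref{eq:step2}) proves (\ref{eq:goal}).
\end{proof}

\begin{rem}\label{rem:feedback}
In the setting of \cite{G}, that is $J=1$ and $W=V^\tau$, the strategy is simpler. Here $\Psi(z)=z$ and $\bq_k=1$, and the memory $\bz_k$ is not needed for the play. At time $t_k$ the informed player
\begin{itemize}
\item finds a minimizer $\by_k$ of $y\mapsto V^\tau_k(y,\bp_k)+|X_{t_k}-y|^2/(2\sqrt\tau)$,
\item splits $\bp_k$ into $\bp_{k+1}$, using a decomposition which attains the convex hull in (\ref{eq:scheme}) at $(\by_k,\bp_k)$,
\item plays $u^*\big(t_k,X_{t_k},(X_{t_k}-\by_k)/\sqrt\tau,\bp_{k+1}\big)$.
\end{itemize}
To justify the second item, let $u^m$ minimize $\sup_vF_k^{u,v}V^\tau_{k+1}(\by_k,\pi^m)$. By (\ref{eq:TF}) and Lemma \ref{lem:gir}, (\ref{eq:plan}) holds with $C$ in place of $M+1$. The proof uses only this inequality and a Borel choice of the plan, which exists by the selection theorem. So the informed player needs to observe nothing but the state at the grid times. If also $I=1$, this is a pure Markov strategy.
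\end{rem}

\subsection{A fully discrete scheme}

Let $1/h$ be an integer. We call \emph{nodes} the points $(x,p,q)$ whose coordinates all lie in $h\mathbb Z$. Let $\Pi_h$ round $x$ to a nearest point of $h\mathbb Z^d$. Let $\Vex^h_p$ and $\Cav^h_q$ be the envelopes formed with convex combinations of nodes only, as in \cite{BFR}. On the nodes define
\[
V_L^{\tau,h}(x,p,q)=g^{p,q}(x),\qquad V_k^{\tau,h}=\Vex_p^h\Cav_q^h\,\cT_k\big[V^{\tau,h}_{k+1}(\Pi_h\,\cdot,\cdot,\cdot)\big].
\]

\begin{cor}\label{cor:full}
Under (A) we have $|V_k^{\tau,h}-V(t_k,\cdot)|\le C(\sqrt\tau+h/\tau)$ on the nodes. In particular the error is $O(\sqrt\tau)$ for $h\le\tau^{3/2}$.
\end{cor}

\begin{proof}
Every point of a simplex is a convex combination of nodes at distance at most $Ch$. Indeed, round each partial sum $S$ of its coordinates to $h\lfloor S/h+\vartheta\rfloor$, with one uniform variable $\vartheta\in[0,1)$, and take the expectation. So for functions in $\cL_C$ the discrete and the exact envelopes differ by at most $Ch$ on the nodes.

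Let $E_k$ be the supremum of $|V_k^{\tau,h}-V_k^\tau|$ over the nodes. The discrete envelopes are nonexpansive, so (\ref{eq:stab}) and Proposition \ref{prop:adm} give $E_k\le(1+C\tau)(E_{k+1}+Ch)+Ch$. Since $E_L=0$, we get $E_k\le Ch/\tau$. Now apply (\ref{eq:rate}).
\end{proof}

\section{Optimality of the rate}

In this section $T=1$, $d=1$, $I=2$, $J=1$, $b=0$, $\sigma=1$ and $g=0$. We write $p=(r,1-r)$ with $r\in[0,1]$.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] There is a game of this form satisfying (A) such that, for every $L\ge1$,
\[
\sup_{x\in\R}\big(V(0,x,\tfrac12)-V_0^\tau(x,\tfrac12)\big)\ge\frac{\sqrt\tau}{512}.
\]
\item[(ii)] Let $\omega$ be any positive function with $\omega(\tau)\to0$ as $\tau\downarrow0$. There is a game of this form satisfying (A) such that, for infinitely many $L$,
\[
\max_{k\le L}\ \sup_{r\in[0,1]}\big(V(t_k,0,r)-V_k^\tau(0,r)\big)\ge\omega(\tau)\sqrt\tau.
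\]
\end{itemize}
\end{thm}

The Euler step is exact in these examples. We choose a running cost which vanishes on a fine lattice of beliefs that moves with the state. The scheme lets the belief jump to the lattice at each grid time, and then charges nothing until the next one. In continuous time the lattice keeps moving, and a bounded martingale does not have enough variation to follow it.

\subsection{Games with a given Hamiltonian}

\begin{lem}\label{lem:rep}
Every bounded $\mathcal C^1$ function $H(t,x,r)$ on $[0,1]\times\R\times[0,1]$ with bounded gradient is the Hamiltonian of a game satisfying (A).
\end{lem}

\begin{proof}
Let $\UU=\VV=[0,1]\times[-\infty,\infty]\times[0,1]$, which is homeomorphic to a cube in $\R^3$. Write $\zeta=(t,x,r)$ and $K=\sup|H|$. Put $\chi_u=(1-|x-u_2|)_+$ and $\chi_v=(1-|x-v_2|)_+$, and define
\[
\ell(\zeta,u,v)=\chi_u\chi_v\Big(H(u)+\Big\langle\int_0^1DH(u+s(v-u))\,ds,\ \zeta-u\Big\rangle\Big)+K(\chi_v-\chi_u).
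\]
The first term is read as $0$ when $\chi_u\chi_v=0$. The function $\ell$ is continuous. Since $|\zeta-u|\le\sqrt3$ where $\chi_u\ne0$, it is bounded and Lipschitz in $(t,x)$ uniformly in $(u,v)$. It is affine in $r$, so $\ell=rl_1+(1-r)l_2$ with $l_1,l_2$ as in (A)(i). Finally, for all $u$ and $v$,
\[
\ell(\zeta,\zeta,v)=\chi_vH(\zeta)-K(1-\chi_v)\le H(\zeta)\le\chi_uH(\zeta)+K(1-\chi_u)=\ell(\zeta,u,\zeta).
\]
So the Isaacs condition holds, with Hamiltonian $H$.
\end{proof}

We write $V[H]$ and $V^\tau[H]$ for the value and the scheme of this game. The scheme reads
\begin{equation}\label{eq:simple}
V^\tau_L=0,\qquad V_k^\tau(x,r)=\Vex_r\big(\E[V^\tau_{k+1}(x+\Delta B^k,r)]+\tau H(t_k,x,r)\big).
\end{equation}
This recursion is monotone, and $V^\tau[cH]=cV^\tau[H]$ for $c>0$. If $|H-H'|\le\phi(t,x)$ for $t\ge t_k$, then by induction
\begin{equation}\label{eq:pert}
\big|V_k^\tau[H]-V_k^\tau[H']\big|(x,r)\le\tau\sum_{n=k}^{L-1}\E\,\phi(t_n,x+B_{t_n}-B_{t_k}).
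\end{equation}
By Theorem \ref{thm:main}, $V[H](t_k,\cdot)$ is the limit of the scheme along refinements of the grid.

\subsection{A single scale}

For $\eta>0$ let $H_\eta(x,r)=\eta\big(1-\cos\frac{r-x}{\eta}\big)$. Then $0\le H_\eta\le2\eta$, and the partial derivatives of $H_\eta$ are bounded by $1$.

\begin{lem}\label{lem:scale}
Let $k<L$, $s=1-t_k$ and $0<\eta\le\sqrt{s\tau}/64$. Then for all $x$
\[
V[H_\eta](t_k,x,s/2)-V_k^\tau[H_\eta](x,s/2)\ge\eta s/3.
\]
\end{lem}

\begin{proof}
{\bf Step 1: Lower bound for the value.} Consider a refinement of the grid, with step $\tau'$. Put $c=\tau'\eta/(1-e^{-\tau'/(2\eta^2)})$ and
\[
\Phi(t,x,r)=\eta(1-t)-c\Big(1+\cos\frac{r-x}\eta\Big)-\frac c{2\eta^2}\,r(1-r).
\]
Then $\Phi(1,\cdot)\le0$ and $\partial_r^2\Phi=c\eta^{-2}(1+\cos\frac{r-x}\eta)\ge0$. A Gaussian increment of variance $\tau'$ multiplies the mean of the cosine by $e^{-\tau'/(2\eta^2)}$. By the choice of $c$ it follows that
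\[
\E\,\Phi(t+\tau',x+B_{t+\tau'}-B_t,r)+\tau'H_\eta(x,r)=\Phi(t,x,r).
\]
So (\ref{eq:simple}) and induction give $V^{\tau'}\ge\Phi$ at the grid times. As $\tau'\to0$ we have $c\to2\eta^3$, and hence $V(t_k,x,r)\ge\eta s-4\eta^3-\eta r(1-r)$. Since $4\eta^2\le s/1024$,
\[
V(t_k,x,s/2)\ge\eta s\Big(\frac12-\frac1{1024}\Big).
\]

\noindent{\bf Step 2: Upper bound for the scheme.} Put $Q(r)=(r-s/2)^2$ and $A=32\eta/s^2$. We claim that for $0\le n\le L$
\[
V^\tau_{L-n}(x,r)\le n\tau A\big(Q(r)+n\pi^2\eta^2\big).
\]
This holds for $n=0$. Assume it for $n$. Then $V^\tau_{L-n-1}(x,\cdot)$ is at most the convex hull of
\[
n\tau A\big(Q+n\pi^2\eta^2\big)+\tau H_\eta(x,\cdot).
\]
Note that $2\pi\eta\le s/4$, because $\tau\le s$. If $r<2\pi\eta$ or $r>1-2\pi\eta$, then $|r-s/2|\ge s/4$. So $H_\eta(x,r)\le2\eta\le AQ(r)$, and the claim for $n+1$ follows without splitting. Otherwise $r$ lies between two consecutive zeros of $H_\eta(x,\cdot)$ in $[0,1]$, which are $2\pi\eta$ apart. Splitting $r$ into these two points raises the mean of $Q$ by at most $\pi^2\eta^2$, and the claim follows again.

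For $n=s/\tau$ and $r=s/2$ we obtain
\[
V_k^\tau(x,s/2)\le\frac{32\pi^2\eta^3}\tau\le\frac{\pi^2}{128}\,\eta s\le\frac{\eta s}{12}.
\]
Together with Step 1 this proves the lemma.
\end{proof}

\subsection{Superposition of scales}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\eta_n=2^{-n}$, $x_n=2^{n+3}$ and
\[
H(x,r)=\sum_{n\ge6}\chi\big(2^{-n}(x-x_n)\big)H_{\eta_n}(x,r).
\]
The terms have disjoint supports, so Lemma \ref{lem:rep} applies. We have $|H-H_{\eta_n}|\le1_{\{|x-x_n|>2^n\}}$. By (\ref{eq:pert}) and Chebyshev's inequality, the schemes for $H$ and $H_{\eta_n}$ differ by at most $\eta_n^2$ at $(0,x_n,\frac12)$, for every step size. Hence so do the values.

Given $\tau$, choose $n\ge6$ with $\sqrt\tau/128<\eta_n\le\sqrt\tau/64$. Lemma \ref{lem:scale} with $s=1$ gives
\[
V[H](0,x_n,\tfrac12)-V_0^\tau[H](x_n,\tfrac12)\ge\frac{\eta_n}3-2\eta_n^2\ge\frac{\eta_n}4\ge\frac{\sqrt\tau}{512}.
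\]

(ii) For $n\ge1$ put $s_n=2^{-8n}$. Choose decreasing powers of two $\tau_n\le s_n$ with $\omega(\tau_n)\le s_n^{5/2}/256$, and let $\eta_n=\sqrt{s_n\tau_n}/64$. Let $\chi_n:[0,1]\to[0,1]$ be smooth, zero outside $(1-2s_n,1-2s_{n+1})$ and equal to $1$ on $[1-s_n,1-3s_{n+1}]$, with $|\chi_n'|\le2/s_{n+1}$. Set
\[
H(t,x,r)=\sum_{n\ge1}s_n\,\chi_n(t)\,H_{\eta_n}(x,r).
\]
The $n$-th term has $\mathcal C^1$ norm $O(s_n)$, so Lemma \ref{lem:rep} applies. At each time at most one term is nonzero, and $s_n\eta_n$ is decreasing. Therefore
\[
|H-s_nH_{\eta_n}|\le2s_n\eta_n\,1_{\{t>1-3s_{n+1}\}}\qquad\text{for }t\ge1-s_n.
\]
The time $1-s_n$ belongs to the grid with step $\tau_n$. By (\ref{eq:pert}), on this grid and on its refinements the schemes for $H$ and $s_nH_{\eta_n}$ differ at that time by at most $6s_n\eta_ns_{n+1}$. Hence so do the values. By Lemma \ref{lem:scale}, the difference $V[H]-V^{\tau_n}[H]$ at $(1-s_n,0,s_n/2)$ is at least
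\[
s_n^2\eta_n\Big(\frac13-\frac{12}{256}\Big)\ge\frac{s_n^2\eta_n}4=\frac{s_n^{5/2}\sqrt{\tau_n}}{256}\ge\omega(\tau_n)\sqrt{\tau_n}.\qedhere
\]
\end{proof}

\section{Concluding Remarks and Outlook}

Theorems \ref{thm:main} and \ref{thm:sharp} show that $\sqrt\tau$ is the exact order of the scheme of \cite{G} under its original assumptions. The question raised in \cite[Section 5]{G}, whether the scheme yields nearly optimal feedback strategies for the informed player in the continuous time game, is answered by Remark \ref{rem:feedback}. When the opponent has private information, the strategy needs in addition the memory $\bz_k$ and a plan from Lemma \ref{lem:plan}. We have not studied the cost of computing these plans.

Our proof drives the real and the fictitious state by the same Brownian increment. It therefore covers neither controlled volatility nor the binomial increments used in \cite{BFR}, and we do not know the optimal rate in those cases. We also do not claim that the condition $h\le\tau^{3/2}$ in Corollary \ref{cor:full} is necessary. Finally, the Hamiltonians in Theorem \ref{thm:sharp} have unbounded second derivatives, which leaves room for a higher order when the Hamiltonian is smoother.

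\begin{thebibliography}{99}

\bibitem{AM} R. J. Aumann, M. B. Maschler, \emph{Repeated Games with Incomplete Information}, MIT Press, 1995.

\bibitem{Av} Yu. Averboukh, Approximate solutions of continuous-time stochastic games, SIAM J. Control Optim. 54 (2016); arXiv:1602.04785.

\bibitem{BFR} L. Ba\v nas, G. Ferrari, T. A. Randrianasolo, Numerical approximation of the value of a stochastic differential game with asymmetric information, SIAM J. Control Optim. 59 (2021); arXiv:1912.13248.

\bibitem{BFR2} L. Ba\v nas, G. Ferrari, T. A. Randrianasolo, Numerical approximation of Dynkin games with asymmetric information, arXiv:2312.01847.

\bibitem{Bl} D. Blackwell, An analog of the minimax theorem for vector payoffs, Pacific J. Math. 6 (1956), 1--8.

\bibitem{Ca} P. Cardaliaguet, A double obstacle problem arising in differential game theory, J. Math. Anal. Appl. 360 (2009), 95--107.

\bibitem{Ca2} P. Cardaliaguet, Numerical approximation and optimal strategies for differential games with lack of information on one side, in \emph{Advances in Dynamic Games and Their Applications}, Birkh\"auser, 2009.

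\bibitem{CR} P. Cardaliaguet, C. Rainer, Stochastic differential games with asymmetric information, Appl. Math. Optim. 59 (2009), 1--36.

\bibitem{CR2} P. Cardaliaguet, C. Rainer, Pathwise strategies for stochastic differential games with an erratum to ``Stochastic differential games with asymmetric information'', Appl. Math. Optim. 68 (2013), 75--84.

\bibitem{CLS} F. H. Clarke, Yu. S. Ledyaev, A. I. Subbotin, The synthesis of universal feedback pursuit strategies in differential games, SIAM J. Control Optim. 35 (1997), 552--561.

\bibitem{DM} B. De Meyer, Repeated games, duality and the central limit theorem, Math. Oper. Res. 21 (1996), 237--251.

\bibitem{FH} W. H. Fleming, D. Hern\'andez-Hern\'andez, On the value of stochastic differential games, Commun. Stoch. Anal. 5 (2011), 341--351.

\bibitem{GZXR} M. Ghimire, L. Zhang, Z. Xu, Y. Ren, Solving football by exploiting equilibrium structure of 2p0s differential games with one-sided information, arXiv:2502.00560.

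\bibitem{G} C. Gr\"un, A probabilistic-numerical approximation for an obstacle problem arising in game theory, Appl. Math. Optim. 66 (2012), 363--385. Numbering refers to the arXiv version of November 2011.

\bibitem{HM} S. Hart, A. Mas-Colell, A general class of adaptive strategies, J. Econom. Theory 98 (2001), 26--54.

\bibitem{KS} N. N. Krasovskii, A. I. Subbotin, \emph{Game-Theoretical Control Problems}, Springer, 1988.

\bibitem{Kr} N. V. Krylov, On the adjoint Markov policies in stochastic differential games, arXiv:1903.10072.

\bibitem{La} R. Laraki, On the regularity of the convexification operator on a compact set, J. Convex Anal. 11 (2004), 209--234.

\bibitem{Si} M. S\^\i rbu, Asymptotic Perron's method and simple Markov strategies in stochastic games and control, SIAM J. Control Optim. 53 (2015); arXiv:1402.7030.

\bibitem{So} A. Souqui\`ere, Approximation and representation of the value for some differential games with asymmetric information, Internat. J. Game Theory 39 (2010), 699--722.

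\end{thebibliography}

\end{document}
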